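\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\title[Complete counterexamples to the generalized Chen's conjecture]{Complete counterexamples to the generalized Chen's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
\begin{quote}
{\footnotesize Maeta conjectured that complete biharmonic submanifolds of non-positively curved manifolds are minimal. We disprove this in every dimension $m\ge2$ and every codimension $p\ge 1$, by properly embedded examples in Hadamard manifolds with $K\le-1$. The curvature can be kept above a multiple of $-G(r)^2$, where $G$ is nondecreasing, exactly when $\int^\infty dr/G<\infty$. For $m\ge3$, $p\ge2$ and for $m=2$, $p\ge4$, we also find complete immersed counterexamples in closed manifolds with $-1-\ep\le K\le-1$.}
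\end{quote}

\section{Complete biharmonic submanifolds and Maeta's conjecture}

Manifolds and metrics are $C^\infty$, submanifolds are immersed, and $K$ stands for sectional curvature. Our sign convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

Let $M^m$ be a submanifold of $(N^{m+p},h)$, let $\{e_i\}$ be a local orthonormal frame on $M$, and let $\tau$ be the trace of the second fundamental form. One calls $M$ {\bf biharmonic} if
\begin{equation}\label{bih}
\tau_2:=\Delta\tau-\sum_i R^N(e_i,\tau)e_i=0,
\end{equation}
where $\Delta=\tr\nabla^2$ is formed with the pull-back connection \cite{Ji}. Minimal submanifolds satisfy \eqref{bih}, and the remaining solutions are called {\bf proper biharmonic}. This use of the word is unrelated to {\bf properly immersed}, which means that compact sets have compact preimages.

Chen \cite{Ch} conjectured that Euclidean space has no proper biharmonic submanifolds. Caddeo, Montaldo and Oniciuc \cite{CMO1} extended the conjecture to all ambient spaces with $K\le0$. For hypersurfaces of space forms this has recently been proved by Fu, Hong and Yang \cite{FHY1}; see \cite{FHY2} for further references and for partial results in higher codimension. In variable curvature it was disproved by Ou and Tang \cite{OT}. They found proper biharmonic hypersurfaces in a negatively curved, conformally flat $5$-manifold, and their products with Euclidean spaces give examples of dimension at least $4$ with $K\le 0$. More examples are in \cite{TO}. In the examples of \cite{OT}, neither the submanifold nor the ambient space is complete. This led Maeta \cite[Conjecture 3]{Ma} to the following statement.

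\medskip
{\bf The global generalized Chen's conjecture:} a complete biharmonic submanifold of a manifold with $K\le0$ is minimal.
\medskip

It holds if $|\tau|\in L^2$ (Nakauchi and Urakawa \cite{NU}), if $|\tau|\in L^q$ for some $0<q<\infty$ (Luo \cite{Lu}), or if the Ricci curvature of $M$ is bounded below \cite{Ma}. It also holds for properly immersed submanifolds of Euclidean space (Akutagawa and Maeta \cite{AM}), and of complete manifolds with $-C(1+r)^\alpha\le K\le0$ and $\alpha<2$, where $r$ is the distance from a point \cite{Ma}.

We show that this conjecture is false. Let $G:[0,\infty)\to(0,\infty)$ be nondecreasing.
\begin{itemize}
\item If $\int_0^\infty dr/G<\infty$, then for all $m\ge2$ and $p\ge1$ there is a properly embedded proper biharmonic $\R^m$ in a Hadamard manifold $N^{m+p}$ with $-CG(r)^2\le K\le-1$ (Theorem \ref{main}).
\item If $\int_0^\infty dr/G=\infty$, no properly immersed example exists under such a lower bound (Theorem \ref{sharp}).
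\item Without properness, even the strongest pinching does not restore the conjecture. For $m\ge3$, $p\ge2$ and for $m=2$, $p\ge4$, there are complete counterexamples in closed manifolds with $-1-\ep\le K\le-1$ (Theorem \ref{closed}).
\end{itemize}
The restriction $m\ge2$ is necessary, since a biharmonic curve has constant $|\tau|$ and is therefore a geodesic when $K\le 0$, by \eqref{sub} below.

The plan of adjusting the ambient metric until a given submanifold becomes biharmonic comes from \cite{Ou,OT}. To keep $M$ complete we exploit stochastic incompleteness, which allows bounded positive solutions of $\Delta u\ge u$. This phenomenon, and the role of $\int dr/G$ in it, are classical \cite{Gr,PRS}. In Section 3 it is produced by a rapidly growing warping function. In Section 4 it comes from the complete bounded minimal discs of Nadirashvili \cite{Na} and the Legendrian discs of Mart\'{\i}n, Umehara and Yamada \cite{MUY}.

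\section{Biharmonic submanifolds that are minimal in a hypersurface}

We first collect some standard curvature formulas. Let $A$ and $E$ be symmetric $2$-tensors on a Riemannian manifold $(P,g)$. On a neighborhood $N$ of $P=P\times\{0\}$ in $P\times\R$, consider a metric $h=ds^2+g_s$ with
\begin{equation}\label{form}
g_s=g+2sA+s^2E+O(s^3).
\end{equation}
Put $\xi=\partial_s$ and identify symmetric tensors with endomorphisms. For orthonormal $X,Y\in TP$ we have $\nabla^N_X\xi=AX$ and
\begin{equation}\label{GC}
\begin{aligned}
K^N(X,Y)&=K^P(X,Y)-A(X,X)A(Y,Y)+A(X,Y)^2,\\
R^N(X,Y)\xi&=(\nabla_XA)Y-(\nabla_YA)X,\\
K^N(X,\xi)&=|AX|^2-E(X,X).
\end{aligned}
\end{equation}

Write $\mathcal R$ for the curvature operator, normalized to be $-\mathrm{Id}$ on hyperbolic space. Bounds for its eigenvalues are also bounds for $K$. Let $D\times_bF$ be the warped product with metric $h_D+b^2g_F$, where $F$ has constant curvature $K_F$. Then $\mathcal R$ preserves the summands $\Lambda^2TD$, $TD\otimes TF$ and $\Lambda^2TF$, and acts on them as
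\begin{equation}\label{warp}
\mathcal R^D,\qquad -b^{-1}\Hess b\otimes\mathrm{Id},\qquad b^{-2}(K_F-|\nabla b|^2)\,\mathrm{Id},
\end{equation}
respectively \cite{BO}. For an arbitrary $(N,h)$, the metric
\begin{equation}\label{codim}
d\rho^2+\cosh^2\!\rho\; h\qquad\text{on }\R\times N
\end{equation}
has $\mathcal R+\mathrm{Id}=0$ on $\partial_\rho\wedge TN$ and $\mathcal R+\mathrm{Id}=\cosh^{-2}\!\rho\,(\mathcal R^N+\mathrm{Id})$ on $\Lambda^2TN$. The slice $\rho=0$ is totally geodesic, so its proper biharmonic submanifolds remain proper biharmonic in $\R\times N$.

Minimal submanifolds of a suitable small hypersphere are known to be biharmonic in the sphere \cite{CMO2}. The next theorem allows an arbitrary hypersurface. For $M=P$ it is equivalent to Ou's equations \cite{Ou}. We write $\tr_M$ for the trace over $TM$, and $\dv_M\omega$ for the divergence of the pull-back of a $1$-form $\omega$ to $M$.

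\begin{theorem}\label{eq}
In the setting of \eqref{form}, let $M$ be a minimal submanifold of $P$. Let $u$ be a function on $P$ with $\tr_MA=u$ along $M$, and put $T=uA$. Then $\tau=-u\xi$, and $M$ is biharmonic in $N$ if and only if
\begin{gather}
\Delta_Mu=u\tr_ME,\label{normal}\\
\mathcal T(Z):=2\dv_M(\iota_ZT)-\tr_M(L_ZT)+\tfrac12Z(u^2)=0\label{tangent}
\end{gather}
along $M$, for all vector fields $Z$ on $P$. The expression $\mathcal T(Z)$ is tensorial in $Z$.
\end{theorem}

\begin{proof}
The formula for $\tau$ is clear. Take a frame $\{e_i\}$ on $M$ which is geodesic at a given point. There $\sum_i\nabla^P_{e_i}e_i=0$ by minimality, so
\[
\Delta(u\xi)=\Big(\Delta_Mu-u\sum_i|Ae_i|^2\Big)\xi+2A\nabla^Mu+u\sum_i(\nabla_{e_i}A)e_i .
\]
By \eqref{bih} and \eqref{GC}, $-\langle\tau_2,\xi\rangle=\Delta_Mu-u\tr_ME$. Next, $\langle R^N(e_i,\xi)e_i,Z\rangle=-\langle R^N(e_i,Z)\xi,e_i\rangle$, and hence
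\begin{align*}
-\langle\tau_2,Z\rangle&=2A(\nabla^Mu,Z)+2u\sum_i(\nabla_{e_i}A)(e_i,Z)-u\sum_i(\nabla_ZA)(e_i,e_i)\\
&=2\sum_i(\nabla_{e_i}T)(e_i,Z)-\sum_i(\nabla_ZT)(e_i,e_i)+uZ(u).
\end{align*}
Adding $\sum_iT(e_i,\nabla_{e_i}Z)$ to the first sum gives $\dv_M(\iota_ZT)$. Adding twice this quantity to the second sum gives $\tr_M(L_ZT)$. Thus $-\langle\tau_2,Z\rangle=\mathcal T(Z)$.
\end{proof}

\begin{corollary}\label{eqw}
Let $P=B\times_fF^l$ and $A=\lambda g_B+\mu f^2g_F$, where $\lambda,\mu$ are functions on $B$. Suppose that $M^m=\Sigma\times F$, with $\Sigma$ immersed in $B$, is minimal in $P$, and put $u=(m-l)\lambda+l\mu$. Then \eqref{tangent} is equivalent to
\begin{equation}\label{tw}
2Z^\top(u\lambda)-\tfrac12Z(u^2)-2u(u-m\lambda)Z(\log f)=0
\end{equation}
for all $Z\in TB$ along $\Sigma$, where $Z^\top$ is the component tangent to $\Sigma$.
\end{corollary}

\begin{proof}
If $Z$ is lifted from $F$, the first two terms of $\mathcal T(Z)$ cancel and the third is zero. If $Z$ is lifted from $B$, then $\iota_ZT=u\lambda\,\iota_Zg$ and
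\[
L_ZT=u\lambda L_Zg+Z(u\lambda)g_B+\big(Z(u\mu)+2u(\mu-\lambda)Z(\log f)\big)f^2g_F .
\]
Minimality gives $\tr_ML_Zg=2\dv_M(\iota_Zg)$, and $l(\mu-\lambda)=u-m\lambda$. So $\mathcal T(Z)$ is the left side of \eqref{tw}.
\end{proof}

\section{The global conjecture is false in every dimension and codimension}

Fix $m\ge2$ and put $l=m-1$. Let $k:\R\to[2,\infty)$ be smooth, even and nondecreasing on $[0,\infty)$, with $\int_0^\infty dt/k<\infty$. Define $f$, $q$ and $Q$ by
\[
f''=k^2f,\quad f(0)=1,\quad f'(0)=0,\qquad q=f'/f,\qquad Q=\sqrt{q^2+4f^{-2}}.
\]
The function $f$ is positive and even. For $t\ge0$ we have
\begin{equation}\label{q}
0\le q\le k,\qquad 0\le q'\le k^2,\qquad 2\le Q\le2k,\qquad \int_1^\infty\frac{dt}q<\infty .
\end{equation}
Indeed, the first two statements follow from $q'=k^2-q^2$, $q(0)=0$ and the monotonicity of $k$. The function $f'^2+4-4f^2$ vanishes at $0$ and has derivative $2ff'(k^2-4)\ge0$, so $Q\ge2$. Also $Q^2\le k^2+4$. Finally, comparison on $[t-1,t]$ gives $q(t)\ge k(t-1)\tanh k(t-1)\ge k(t-1)/2$ for $t\ge1$.

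In the next two lemmas, $C$ and the constants in $O(\cdot)$ depend only on $m$ and on the function $k$.

\begin{lemma}\label{ode}
For all small $\ep>0$ there are smooth even functions $\lambda,\mu$ on $\R$ such that $u=\lambda+l\mu$ is positive and satisfies
\begin{equation}\label{sys}
u''+lqu'=(m+\lambda^2+l\mu^2)u,\qquad 2(u\lambda)'-uu'-2u(u-m\lambda)q=0,
\end{equation}
and such that
\begin{equation}\label{bounds}
|\lambda|+|\mu|\le C\ep,\qquad|\lambda'|+|\mu'|\le C\ep Q,\qquad|\mu''|\le C\ep k^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $u'=wu$, $\lambda=u(1+v)/m$ and $\mu=u(1-v/l)/m$. Then $\lambda+l\mu=u$, and \eqref{sys} becomes
\begin{equation}\label{wv}
w'=m+\lambda^2+l\mu^2-w^2-lqw,\qquad v'=\Big(\frac m2-2\Big)w-(2w+mq)v .
\end{equation}
Solve for $(u,w,v)$ with initial value $(\ep,0,0)$ at $t=0$. By uniqueness $u,v$ are even and $w$ is odd, so we consider only $t\ge0$.

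Let $[0,t_*)$ be the maximal interval on which the solution exists and $\lambda^2+l\mu^2<1$. On it $0\le w\le\sqrt{m+1}$, by the first equation of \eqref{wv}. With $v_0=|m/4-1|$, the second equation gives $vv'\le2w|v|(v_0-|v|)$, so $|v|\le v_0$. Moreover $lqw\le m+1-w'$. For $1\le t<t_*$ we divide by $q$, integrate by parts and use $q'\ge0$, obtaining
\[
l\int_1^tw\le(m+1)\int_1^\infty\frac{1}{q}+\frac{w(1)}{q(1)}\le C .
\]
Therefore $\ep\le u\le C\ep$ and $|\lambda|+|\mu|\le C\ep$ on $[0,t_*)$. For small $\ep$ this forces $t_*=\infty$.

From \eqref{wv} we get $w',v'=O(Q)$. Differentiating the second equation and using \eqref{q} gives $v''=O(k^2)$. As $u'=O(\ep)$ and $u''=O(\ep Q)$, the remaining bounds in \eqref{bounds} follow.
\end{proof}

Let $F$ be the $l$-dimensional hyperbolic space of curvature $-4$ (a line if $l=1$). On $\R^2\times F\cong\R^{m+1}$ define
\begin{equation}\label{metric}
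\begin{gathered}
h=ds^2+\alpha^2dt^2+b^2g_F,\qquad b=f(t)\beta,\\
\alpha=\cosh s+\lambda(t)\sinh s,\qquad\beta=\cosh s+\mu(t)\sinh s .
\end{gathered}
\end{equation}

\begin{lemma}\label{curv}
For small $\ep$ the metric \eqref{metric} is complete, the eigenvalues of its curvature operator lie in $[-Ck(t)^2,-1/2]$, and $M=\{s=0\}$ is proper biharmonic.
\end{lemma}

\begin{proof}
By \eqref{bounds}, both $\alpha$ and $\beta$ are $(1+O(\ep))\cosh s$. In particular $\alpha,b\ge1/2$, so $h$ is complete.

Apply Theorem \ref{eq} with $P=M=\R\times_fF$. Here $A=\lambda\,dt^2+\mu f^2g_F$ and $E=g+A^2$. Equations \eqref{normal} and \eqref{tw} are exactly \eqref{sys}. Since $u>0$, the hypersurface is proper biharmonic.

We estimate the three blocks in \eqref{warp}. The base $ds^2+\alpha^2dt^2$ has curvature $-\alpha_{ss}/\alpha=-1$. Use its orthonormal frame $\partial_s,\alpha^{-1}\partial_t$ and the identities
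\[
\alpha\beta_s-\alpha_s\beta=\mu-\lambda,\qquad\alpha\beta-\alpha_s\beta_s=1-\lambda\mu .
\]
The matrix $S=b^{-1}\Hess b$ then has entries
\begin{align*}
S_{11}&=1,\qquad S_{12}=\frac{\mu'+q(\mu-\lambda)}{\alpha^2\beta},\\
S_{22}&=1-\frac{1-\lambda\mu}{\alpha\beta}+\frac1{\alpha^2}\bigg[k^2+\frac{(2q\mu'+\mu'')\sinh s}{\beta}-\frac{\lambda'\sinh s}\alpha\Big(q+\frac{\mu'\sinh s}\beta\Big)\bigg].
\end{align*}
By \eqref{q} and \eqref{bounds},
\[
S=\mathrm{Id}+\frac1{\cosh^2s}\begin{pmatrix}0&O(\ep k)\\O(\ep k)&k^2-1+O(\ep k^2)\end{pmatrix}.
\]
For small $\ep$ the lower right entry of the last matrix is at least $k^2/2$. Completing the square shows that the eigenvalues of $S$ lie in $[1-O(\ep^2),Ck^2]$. For the last block,
\begin{align*}
\frac{4+|\nabla b|^2}{b^2}&=\frac4{f^2\beta^2}+1-\frac{1-\mu^2}{\beta^2}+\frac1{\alpha^2}\Big(q+\frac{\mu'\sinh s}\beta\Big)^2\\
&=1+\frac{Q^2-1+O(\ep Q^2)}{\cosh^2s},
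\end{align*}
and this lies in $[1,Ck^2]$ because $2\le Q\le2k$.
\end{proof}

The two lemmas give our main result.

\begin{theorem}\label{main}
Let $m\ge2$ and $p\ge1$, and let $G:[0,\infty)\to(0,\infty)$ be nondecreasing with $\int_0^\infty dr/G<\infty$. There is a complete metric on $\R^{m+p}$ with
\[
-CG(r)^2\le K\le-1,
\]
where $C$ is a constant and $r$ is the distance from a point, that admits a complete, properly embedded biharmonic submanifold $M\cong\R^m$ whose mean curvature is bounded and nowhere zero. In particular, the global generalized Chen's conjecture is false.
\end{theorem}

\begin{proof}
Put $G_1(t)=2G(\max(t,0)/4)/G(0)$ and $k(t)=\int\chi(\sigma)G_1(|t|-\sigma)\,d\sigma$, where $\chi\ge0$ is smooth, is supported in $[1,2]$ and has integral $1$. Then $G_1(|t|-2)\le k(t)\le G_1(|t|)$, and $k$ has the properties required at the start of this section.

Take the metric $h/4$, with $h$ as in Lemma \ref{curv}, and measure $r$ from a point with $t=0$. Since $\alpha\ge1/2$, we have $|t|\le4r$ and so $k(t)\le2G(r)/G(0)$. The hypersurface $\{s=0\}$ is closed and embedded, hence complete. This settles $p=1$.

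For larger $p$, apply \eqref{codim} $p-1$ times. Each step preserves completeness. It also preserves the curvature bounds, because the projection $\R\times N\to N$ does not increase distances.
\end{proof}

The condition on $G$ cannot be weakened. The proof is the maximum principle argument of \cite{AM,Ma}, run with an exhaustion function adapted to $G$ as in \cite{PRS}.

\begin{theorem}\label{sharp}
Let $G:[0,\infty)\to(0,\infty)$ be nondecreasing with $\int_0^\infty dr/G=\infty$, and let $N$ be complete with $-CG(r)^2\le K\le0$. Then every properly immersed biharmonic submanifold of $N$ is minimal.
\end{theorem}

\begin{proof}
Replacing $G$ by $\max(1,\sqrt C\,G)$, we may assume that $G\ge1$ and $K\ge-G(r)^2$. Pulling $M$ back to the universal cover of $N$ preserves the hypotheses, so let $N$ be simply connected.

Choose a smooth nondecreasing $\tilde G$ with $G(t)\le\tilde G(t)\le G(t+1)$. Let $\psi=\Psi(r)$, where $\Psi\ge0$ is smooth, is constant near $0$ and satisfies $\Psi'=1/\tilde G$ on $[1,\infty)$. Then $\psi$ is smooth and proper, with bounded gradient. Hessian comparison gives $\Hess r\le(G(r)+1/r)h$, so $\Hess\psi\le2h$ for $r\ge1$. Put $U=|\tau|^2$. On $M$ we then have $|\nabla\psi|\le C_1$ and $\Delta\psi\le C_1(1+\sqrt U)$.

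Since $K\le0$ and $\sum_i\langle\nabla_{e_i}\tau,e_i\rangle=-U$, equation \eqref{bih} yields
\begin{equation}\label{sub}
\Delta U\ge2|\nabla\tau|^2\ge\frac2mU^2 .
\end{equation}
Suppose that $U(x_0)>0$, and take $L>\psi(x_0)$. The function $W=(L-\psi)^2U$ has a positive maximum on the compact set $\{\psi\le L\}\subset M$. At the maximum point, $\nabla\log W=0$ and $\Delta\log W\le0$ give
\[
\frac2mU\le\frac{6|\nabla\psi|^2}{(L-\psi)^2}+\frac{2\Delta\psi}{L-\psi}.
\]
Hence $W\le C_2(1+L+\sqrt W)$ there, and $\max W\le C_3(1+L)$, with constants independent of $L$. Thus $U(x_0)\le C_3(1+L)/(L-\psi(x_0))^2$. Letting $L\to\infty$ gives a contradiction.
\end{proof}

\begin{example}
Among complete manifolds with $-C(1+r)^2\log^\gamma(2+r)\le K\le0$, where $C>0$ is arbitrary and $\gamma\ge0$, properly immersed proper biharmonic submanifolds occur if and only if $\gamma>2$. In particular, Maeta's theorem extends to the order $\alpha=2$ and fails for every $\alpha>2$.
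\end{example}

\section{The global conjecture is false in closed pinched manifolds}

We now construct complete examples that accumulate in the ambient space. We use two published results.
\begin{itemize}
\item[(N)] The open disc has a complete bounded minimal immersion in $\R^3$ \cite{Na}.
\item[(L)] The open disc has a complete bounded holomorphic immersion in $\C^3$ with $dz_3=z_1dz_2-z_2dz_1$ (\cite{MUY}; see also \cite{AFL}).
\end{itemize}
The cited papers normalize the contact form differently, but a polynomial automorphism of $\C^3$ converts their statement into (L).

We say that a metric is {\bf $\eta$-hyperbolic at a point} if $|\mathcal R+\mathrm{Id}|\le\eta$ there, in the operator norm. The aim is to build such metrics in which \emph{every} small disc of the above kinds gives a biharmonic submanifold. The first lemma uses the reduction to a weighted area of Hsiang and Lawson \cite{HL}.

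\begin{lemma}\label{germ1}
Let $m\ge3$, $p\ge2$, $l=m-2$ and $\eta>0$. There are a manifold $(D^{p+2},h_D)$, a point $z\in D$ and a positive function $b$ on $D$ with the following properties.
\begin{itemize}
\item[(1)] The metric is $\eta$-hyperbolic at $z$, and at $z$ we have $b=1$, $|\nabla b|<1$ and $\Hess b=h_D$.
\item[(2)] For every complete $F^l$ and every neighborhood $V$ of $z$, the space $V\times_bF$ contains a complete proper biharmonic submanifold $\Sigma\times F$, where $\Sigma$ is a disc.
\end{itemize}
\end{lemma}

\begin{proof}
For $\lambda_0\in[1,l+1]$ put
\begin{gather*}
a=\frac{\lambda_0^2-1}l,\qquad\mu_0=\frac{1-a}{\lambda_0},\qquad u_0=2\lambda_0+l\mu_0=\lambda_0+\frac{l+1}{\lambda_0}\ge2,\\
\Phi=4al(\lambda_0-\mu_0)-u_0(2\lambda_0^2+l\mu_0^2+m).
\end{gather*}
As $\lambda_0$ runs from $1$ to $l+1$, the number $\mu_0$ decreases strictly from $1$ to $-1$. At the two endpoints $\Phi$ equals $-2m^2$ and $2m^2(l-1)\ge0$. So we can fix $\lambda_0\in(1,l+1)$ with $|\Phi|\le\eta$, and then $|\mu_0|<1$.

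Let $B$ be a small ball about $0$ in $\R^{p+1}$. With $c=u_0\lambda_0$, define on $B$
\begin{gather*}
f=1+\tfrac a2|x|^2,\qquad g_B=f^{-l}|dx|^2,\\
u=\sqrt{mc+(u_0^2-mc)f^{-4}},\qquad\lambda=c/u,\qquad\mu=(u-2\lambda)/l,\\
E_B=u^{-1}\Hess u+\tfrac l2\big(\langle\nabla\log f,\nabla\log u\rangle-1-\mu^2\big)g_B,
\end{gather*}
where derivatives refer to $g_B$. At $0$ the functions $u,\lambda,\mu$ take the values $u_0,\lambda_0,\mu_0$. Let $D$ be a small neighborhood of $z=(0,0)$ in $B\times\R$, with
\[
h_D=ds^2+(1+2s\lambda)g_B+s^2E_B,\qquad b=f\,(1+\mu s+s^2/2).
\]
The metric of $D\times_bF$ has the form \eqref{form}, where $P=B\times_fF$, the tensor $A$ is as in Corollary \ref{eqw}, and $E=E_B+(1+\mu^2)f^2g_F$.

To prove (2), scale the disc in (N) to obtain a complete Euclidean minimal disc $\Sigma\subset B$ in as small a neighborhood of $0$ as needed. Since $f$ is bounded above and below, $M=\Sigma\times F$ is complete. By the conformal change formula, the trace of the second fundamental form of $\Sigma$ in $(B,g_B)$ is $l(\nabla\log f)^\perp$. The fibers contribute $-l(\nabla\log f)^\perp$, so $M$ is minimal in $P$. Consequently
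\[
\Delta_Mu=\tr_\Sigma\Hess u+l\langle\nabla\log f,\nabla u\rangle=u\tr_ME,
\]
which is \eqref{normal}. Also, $u\lambda$ is constant and
\begin{equation}\label{du}
du=-2(u-m\lambda)\,d\log f=2l(\lambda-\mu)\,d\log f,
\end{equation}
which gives \eqref{tw}. As $u>0$, the submanifold $M$ is proper biharmonic.

To prove (1), apply \eqref{GC} to the hypersurface $B\subset D$. At $0$, all sectional curvatures of $g_B$ equal $la$, so planes tangent to $B$ have curvature $la-\lambda_0^2=-1$ in $D$. The Codazzi terms vanish because $d\lambda(0)=0$. By \eqref{du}, $\Hess u=2al(\lambda_0-\mu_0)g_B$ at $0$. Hence, for every unit $X\in T_0B$,
\[
K(X,\xi)=\lambda_0^2-E_B(X,X)=-1-\frac\Phi{2u_0}.
\]
So $h_D$ is $\eta$-hyperbolic at $z$. Finally, at $z$ we have $db=\mu_0\,ds$ and
\[
\Hess b(\xi,\xi)=1,\qquad\Hess b(X,\xi)=0,\qquad\Hess b(X,X)=a+\lambda_0\mu_0=1.\qedhere
\]
\end{proof}

For surfaces there is no fiber $F$, and a contact structure takes over its role.

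\begin{lemma}\label{germ2}
Let $p\ge4$ and $\eta>0$. There is a manifold $(D^{p+2},h_D)$ that is $\eta$-hyperbolic at a point $z$, such that every neighborhood of $z$ contains a complete proper biharmonic disc.
\end{lemma}

\begin{proof}
By \eqref{codim} we may assume $p=4$. On $\C^2=\R^4$, with coordinate $x=(z_1,z_2)$, let $I$ be multiplication by $i$ and let $Jx=(-\bar z_2,\bar z_1)$. These are anticommuting orthogonal complex structures. Fix a small $\Lambda>0$ and put $\kappa=3/(2\Lambda^2)$. On $P=\C^2\times\R$, with coordinates $(x,t)$, define
\begin{gather*}
\vartheta=\langle Jx,dx\rangle=\mathrm{Re}(z_1dz_2-z_2dz_1),\qquad\theta=dt+\Lambda\vartheta,\\
g=|dx|^2+e^{-\kappa|x|^2}\theta^2,\qquad u=\sqrt{4+8|x|^2},\\
T=\tfrac12u^2|dx|^2-\langle x,dx\rangle^2+\langle Ix,dx\rangle^2-\tfrac6\Lambda\,\theta\vartheta+2(1+\kappa)\theta^2,\\
A=T/u,\qquad E=u^{-1}\Hess u+\big(1+(1+\kappa)^2\big)\theta^2 .
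\end{gather*}
Products of $1$-forms are symmetric, so that $2\theta\vartheta=\theta\otimes\vartheta+\vartheta\otimes\theta$. Let $D$ be a neighborhood of the origin $z$ in $P\times\R$, with $h_D=ds^2+g+2sA+s^2E$.

\emph{The surface.} Take the disc in (L). By boundedness, $|dz_3|\le C|dx|$ on it, so $x=(z_1,z_2)$ is already a complete immersion. Setting $t=-\Lambda\,\mathrm{Re}\,z_3$ gives a complete bounded disc $M$ in $P$ on which $\theta=0$. The dilations $(x,t)\mapsto(\delta x,\delta^2t)$ preserve these properties and move $M$ into any neighborhood of the origin.

The surface $M$ is calibrated by the pull-back of the K\"ahler form of $\C^2$, so it is minimal in $P$. The tensor $\langle x,dx\rangle^2-\langle Ix,dx\rangle^2$ is trace-free on complex lines, so $\tr_MA=u$. Equation \eqref{normal} holds by the choice of $E$.

We check \eqref{tangent} on a frame of $P$. For $Z=\partial_t$ we have $L_ZT=0$, $Z(u)=0$ and $\iota_ZT|_M=-3\vartheta/\Lambda$. This form is divergence-free on $M$, being the real part of a holomorphic $1$-form. So $\mathcal T(\partial_t)=0$.

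Now let $Z=e-\Lambda\vartheta(e)\partial_t$ with $e\in\R^4$ constant. Then $\theta(Z)=0$ and $L_Z\theta=2\Lambda\langle Je,dx\rangle$. Split $x=x^\top+x^\perp$ along the tangent and normal planes of the complex curve $x(M)$. Both planes are $I$-invariant, and $J$ exchanges them. On $M$,
\[
\iota_ZT=\tfrac12u^2\langle e,dx\rangle-\langle x,e\rangle\langle x,dx\rangle+\langle Ix,e\rangle\langle Ix,dx\rangle .
\]
Since $x$ is harmonic on $M$, the three terms give
\[
\dv_M(\iota_ZT)=\langle8x^\top-(x^\top+2x)-x^\top,e\rangle=\langle6x^\top-2x,e\rangle .
\]
Only the first and fourth terms of $T$ contribute to $\tr_M(L_ZT)$, which equals
\[
16\langle x,e\rangle-12\sum_i\langle Je,e_i\rangle\langle Jx,e_i\rangle=\langle16x-12x^\perp,e\rangle .
\]
With $\frac12Z(u^2)=8\langle x,e\rangle$ we obtain $\mathcal T(Z)=12\langle x^\top+x^\perp-x,e\rangle=0$. Hence $M$ is proper biharmonic in $D$.

\emph{The curvature at $z$.} Since $2\Lambda\kappa=3/\Lambda$,
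\[
A-g=\kappa(\theta^2-2\Lambda\theta\vartheta)+O(|x|^2)=\kappa\,dt^2+O(|x|^2).
\]
The first-order part of $g$ at the origin is $2\Lambda\,dt\,\langle Jx,dx\rangle$. As $J$ is skew, $\nabla dt=0$ there. So $\nabla A=0$ at the origin, and the Codazzi terms in \eqref{GC} vanish. Also $u^{-1}\Hess u=2|dx|^2$ at the origin. Thus $E=g+A^2$ there, and $K(X,\xi)=-1$ for all $X$.

It remains to consider planes tangent to $P$. We have $g=g_1-\kappa|x|^2dt^2+O(|x|^3)$, where $g_1=|dx|^2+\theta^2$. The metric $g_1$ is isometric to $\Lambda^{-2}$ times the same metric with $\Lambda=1$. Hence $|\mathcal R^{g_1}|\le C\Lambda^2$ at the origin, for an absolute constant $C$. The term $-\kappa|x|^2dt^2$ adds $\kappa\,\mathrm{Id}$ to the curvature operator on $\R^4\wedge\partial_t$ and changes nothing else at the origin. The Gauss equation then subtracts $\mathrm{Id}$ on $\Lambda^2\R^4$ and $(1+\kappa)\mathrm{Id}$ on $\R^4\wedge\partial_t$. Therefore $|\mathcal R^D+\mathrm{Id}|\le C\Lambda^2$ at $z$, which is at most $\eta$ for small $\Lambda$.
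\end{proof}

Next we transplant these metrics into hyperbolic space $(H^d,h_0)$.

\begin{lemma}\label{glue}
Let $(D^d,h_D)$ be $\eta$-hyperbolic at $z$, and let $z_0\in H^d$. For small $\delta>0$ there is a metric $\tilde h$ on $H^d$ that equals $h_0$ outside $B_\delta(z_0)$, is isometric near $z_0$ to a neighborhood of $z$, and satisfies
\[
|\mathcal R+\mathrm{Id}|\le C_d\,\eta+O(\delta).
\]
Here $C_d$ depends only on $d$, while $O(\delta)$ may depend on all the data.

Suppose in addition that $b$ is as in Lemma \ref{germ1}(1). Let $b_0>0$ be a function on $H^d$ such that $H^d\times_{b_0}F$ has curvature $-1$, $b_0(z_0)=1$ and $|\nabla b_0|(z_0)=|\nabla b|(z)$. Then there is a function $\tilde b>0$, equal to $b_0$ outside $B_\delta(z_0)$ and corresponding to $b$ near $z_0$, such that $\tilde h+\tilde b^2g_F$ satisfies the same curvature estimate.
\end{lemma}

\begin{proof}
Identify neighborhoods of $z$ and $z_0$ by normal coordinates $y$, chosen so that $db(z)=db_0(z_0)$ when $b$ is given. In normal coordinates, the $2$-jet of a metric is determined linearly by its curvature at the center. So $h_D-h_0$ is a quadratic polynomial with coefficients at most $C_d\eta$, plus a smooth term $O(|y|^3)$. By \eqref{warp}, $\Hess b_0=b_0h_0$, so $b-b_0=O(|y|^3)$.

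Fix a cut-off function $\chi$, supported in the unit ball and equal to $1$ near $0$. Put
\[
\tilde h=h_0+\chi(y/\delta)(h_D-h_0),\qquad\tilde b=b_0+\chi(y/\delta)(b-b_0).
\]
Then $\|\tilde h-h_0\|_{C^1}$ and $\|\tilde b-b_0\|_{C^2}$ are $O(\delta)$, and $\|\tilde h-h_0\|_{C^2}\le C_d\eta+O(\delta)$ after enlarging $C_d$. The estimates follow from the coordinate formula for curvature and from \eqref{warp}.
\end{proof}

The three lemmas yield the following.

\begin{theorem}\label{closed}
Let $\ep>0$, and suppose that either $m\ge3$ and $p\ge2$, or $m=2$ and $p\ge4$. There is a closed manifold $N^{m+p}$ with
\[
-1-\ep\le K\le-1
\]
that admits a complete immersed biharmonic submanifold $M\cong\R^m$ with nowhere vanishing mean curvature. The same is true of the universal cover of $N$.
\end{theorem}

\begin{proof}
By rescaling, it suffices to make $K$ arbitrarily close to $-1$. Since $M$ is simply connected, the last statement follows by lifting. Put $n=m+p$ and $d=p+2$.

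If $m=2$, use Lemmas \ref{germ2} and \ref{glue} to change the metric in a small ball of any closed hyperbolic $n$-manifold. We choose first $\eta$ and then $\delta$ small.

Let $m\ge3$ and $l=m-2$, and take $(D,h_D,z,b)$ from Lemma \ref{germ1}. Write $H^n=H^d\times_{\cosh\rho}H^l$, where $\rho$ is the distance from a point $o\in H^d$. Choose $z_0$ at the distance $\rho_0$ from $o$ given by $\tanh\rho_0=|\nabla b|(z)$. Put $b_0=\cosh\rho/\cosh\rho_0$, and let $F$ be $H^l$ with its metric multiplied by $\cosh^2\rho_0$. Lemma \ref{glue} gives a metric on $H^n$ with $K$ as close to $-1$ as we wish. It is invariant under the isometries of the factor $H^l$, and it is hyperbolic outside the tube of radius $\rho_0+\delta$ about $H^l=\{o\}\times H^l$. By Lemma \ref{germ1}(2), this tube contains a submanifold $M$ of the required kind. Take $\delta<1$ and put $L=\rho_0+1$.

It remains to place the $L$-tube in a closed hyperbolic manifold. We use a standard congruence argument (compare \cite{Mi}). Realize $H^n$ by the form
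\[
(x,x)=-\sqrt2\,x_0^2+x_1^2+\dots+x_n^2,
\]
with standard basis $\epsilon_0,\dots,\epsilon_n$ and $H^l=\{x_{l+1}=\dots=x_n=0\}$. The group $\Gamma$ of isometries with matrix entries in $\mathbb Z[\sqrt2]$ is a cocompact lattice \cite{Bo}. Likewise, its subgroup $\Gamma_l$ fixing $\epsilon_{l+1},\dots,\epsilon_n$ acts cocompactly on $H^l$. This subgroup acts trivially on the factor $H^d$, so it preserves the modified metric.

By cocompactness and discreteness, the set
\[
\mathcal S=\{\gamma\in\Gamma:\operatorname{dist}(\gamma H^l,H^l)\le2L\}
\]
is a finite union of double cosets $\Gamma_l\gamma\Gamma_l$. Hence the numbers $(\gamma\epsilon_i,\epsilon_i)-1$, for $\gamma\in\mathcal S$ and $i>l$, form a finite subset of $\mathbb Z[\sqrt2]$. Choose an integer $\nu\ge3$ that divides none of its nonzero elements. The congruence subgroup $\Gamma(\nu)$ is torsion-free and has finite index. For $\gamma\in\mathcal S\cap\Gamma(\nu)$ and $i>l$ we get $(\gamma\epsilon_i,\epsilon_i)=1$, so $\gamma\epsilon_i-\epsilon_i$ is a null vector. The form has no nonzero null vectors over $\mathbb Q(\sqrt2)$, because its Galois conjugate is positive definite. Thus $\gamma\in\Gamma_l$.

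It follows that each element of $\Gamma(\nu)$ either moves the $L$-tube off itself or preserves it together with the modified metric. The modification therefore extends equivariantly and descends to $N=H^n/\Gamma(\nu)$. The projection immerses $M$ in $N$ as required.
\end{proof}

\begin{remark}
Theorems \ref{main} and \ref{sharp} determine exactly which lower curvature bounds allow properly immersed counterexamples. For complete submanifolds that are not properly immersed, in a complete ambient space of bounded non-positive curvature, we have not decided the case of hypersurfaces or that of surfaces of codimension $2$ or $3$. Our ambient metrics have non-constant curvature, so the conjectures for Euclidean and hyperbolic space in higher codimension are not affected.
\end{remark}

\end{document}
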